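\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{proposition}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}
\newtheorem{open}{Open problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\partial}
\newcommand{\schouten}[1]{[\![#1]\!]}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

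\title{A Nullstellensatz for Kontsevich graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sum of Kontsevich graphs vanishes for all finite-dimensional
Poisson structures if and only if it is the expansion of a sum of Leibniz
graphs, that is, if and only if it factorizes through the Jacobi identity.
Oriented cycles are allowed. For graphs with $N$ internal vertices it is enough
to test the symplectic structures on $\R^{4N+2}$. We also determine all linear
relations between Leibniz graphs. The proof reduces both claims to Harer's bound
on the cohomological dimension of the moduli spaces of curves.
\end{abstract}
\maketitle

\subsection*{Introduction}
Which differential identities hold for every Poisson structure in every
dimension? Such identities are written in the language of Kontsevich graphs.
The associativity of the star-product~\cite{KFormality} and the cocycle
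condition for the universal flows on spaces of Poisson
bi-vectors~\cite{KAscona} are of this kind. A standard way to certify one of
them is to present its left-hand side as a sum of \emph{Leibniz graphs}, each of
which contains the Jacobiator in one vertex. Bouisaghouane, Buring and Kiselev
did so for the tetrahedral flow~\cite{BBK}. Buring and Kiselev did so for the
flows of general graph cocycles~\cite{BKOrient} and for the star-product up to
order four~\cite{BKStar}.

The existence of a certificate is clearly sufficient for an identity to hold.
As far as we know, it has remained open whether it is necessary. Without
necessity, an unsuccessful search through the Leibniz graphs refutes nothing,
and an obstruction computed modulo these graphs need not be visible on any
Poisson manifold. Nor is necessity a formality. The equation $uv=0$ for smooth
functions implies $u'v=0$, although $u'v$ is not in the differential ideal
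generated by~$uv$. Closer to our subject, Vogel~\cite{Vogel} found a combination
of trivalent diagrams which is nonzero modulo the Jacobi identity but is
annihilated by all the semisimple Lie algebras.

We prove that for Poisson structures nothing of the sort happens: every
universal identity has a certificate (Corollary~\ref{CorMain}). This follows
from a Nullstellensatz in a fixed dimension~$d$. A differential polynomial of
degree~$N$ with $\nu$~derivatives which vanishes on Poisson structures belongs
to the differential ideal of the Jacobiator as soon as $d>2N+\nu$
(Theorem~\ref{ThMain}). Moreover, the certificate is unique up to two evident
types of relations (Theorem~\ref{ThSyz}).

Section~\ref{SecPrb} contains the definitions and the statements. The proofs
occupy section~\ref{SecProof}. There we resolve the Jacobi ideal by using higher
multivectors, and we adjoin ghosts for the nonlinear changes of coordinates. The
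result is a complex of directed graphs in which no vertex is a sink. We compare
it with the complex of undirected graphs, whose cohomology in the relevant
degrees is zero by theorems of Harer~\cite{Harer} and of Chan, Galatius and
Payne~\cite{CGP1,CGP2}. An induction on the number of derivatives finishes the
argument. In Appendix~\ref{AppPoly} we check that a false identity is always
refuted by a polynomial Poisson structure.

Several tools come from earlier work. The encoding of coordinate changes by extra
vertices is Markl's~\cite{Markl}. The sum over orientations is
Kontsevich's~\cite{KAscona}, and the edge-by-edge comparison of directed and
undirected graph complexes is Willwacher's~\cite{Willwacher}. The closest results
known to us concern props. Merkulov~\cite{Merkulov} showed that the standard
resolution of the prop which governs Poisson structures vanishing at a point
ceases to be a resolution when oriented cycles are allowed. Andersson and
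Merkulov~\cite{AM} computed the deformations of the free wheeled prop of formal
Poisson structures. Khoroshkin~\cite{Khoroshkin} proved that the properad of
quadratic Poisson structures, which has no oriented cycles, is Koszul. In our
argument the undifferentiated copies of the bi-vector are essential: they are
what makes the oriented cycles manageable.

\section{The main problem: From identities to factorizations}\label{SecPrb}

\subsection{Kontsevich graphs and Leibniz graphs}
Let $\cP=(\cP^{ij})$ be a smooth bi-vector on $\R^d$. We sum over repeated
indices. The bi-vector is Poisson if its Jacobiator
\[
\Jac(\cP)^{ijk}=\cP^{i\ell}\dd_\ell\cP^{jk}+\cP^{j\ell}\dd_\ell\cP^{ki}
+\cP^{k\ell}\dd_\ell\cP^{ij}
\]
is zero. Up to a constant, this is the Schouten bracket $\schouten{\cP,\cP}$.

A \emph{Kontsevich graph} has internal vertices, each of which issues an ordered
pair of arrows, and numbered sinks, which issue none. Put a copy of $\cP$ in
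every internal vertex and a function in every sink. An arrow carries an upper
index of its tail and differentiates the content of its head. Multiplying and
summing over the indices, one obtains a polydifferential operator. We allow
tadpoles, oriented cycles and disconnected graphs. Sums of graphs have real
coefficients. They are taken modulo relabelling of the internal vertices and the
rule that a swap of the two arrows at a vertex reverses the sign.

\begin{define}[cf.~\cite{BBK}]
A \emph{Leibniz graph} is defined in the same way, except that one internal
vertex issues three arrows and contains $\Jac(\cP)$. Its \emph{expansion} is the
sum of Kontsevich graphs obtained by substituting the three terms of the
Jacobiator and distributing the incoming arrows over their two factors.
\end{define}

\begin{example}
An arrow issued from the Jacobiator may land on the Jacobiator itself. Such
graphs cannot be omitted. For the modular vector field $Z^i=\dd_j\cP^{ij}$, the
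identity $L_Z\cP=0$ is certified by $(L_Z\cP)^{ij}=-\dd_k\Jac(\cP)^{ijk}$.
\end{example}

\subsection{The Jacobi ideal}
Fix $d$ and let $\cA$ be the ring of polynomials in the jet coordinates
$p^{ij}_J=\dd_J\cP^{ij}(0)$, where $J$ is a symmetric multi-index. The
\emph{weight} of a monomial is the total number of its lower indices. We write
$\cA_{N,\nu}$ for the part of degree~$N$ and weight~$\nu$. The \emph{Jacobi
ideal} $\cI\subset\cA$ is generated by all the polynomials
$\dd_J\Jac(\cP)^{ijk}(0)$.

By a \emph{Darboux bi-vector} we mean the image of a constant bi-vector of
maximal rank under a diffeomorphism of $\R^d$ which fixes the origin. Such a
bi-vector is Poisson, and it is symplectic if $d$ is even.

\subsection{Main result}

\begin{theor}\label{ThMain}
Let $d>2N+\nu$. If $F\in\cA_{N,\nu}$ vanishes on all Darboux bi-vectors, then
$F\in\cI$.
\end{theor}

A rescaling of $\cP$ separates the graphs with different numbers of internal
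vertices, so there is no loss in fixing this number.

\begin{cor}[Main result]\label{CorMain}
For a sum $\Sigma$ of Kontsevich graphs with $N$ internal vertices, the
following are equivalent.
\begin{enumerate}
\item[(i)] The operator $\Sigma(\cP)$ is zero for every $d$ and every Poisson
bi-vector $\cP$ on~$\R^d$.
\item[(ii)] It is zero for every symplectic Poisson bi-vector on $\R^{4N+2}$.
\item[(iii)] The sum $\Sigma$ is the expansion of a sum of Leibniz graphs.
\end{enumerate}
\end{cor}

The sum in~(iii) need not be unique, as was observed in~\cite{BBK}. The
ambiguity can be described completely.

\begin{theor}\label{ThSyz}
The sums of Leibniz graphs whose expansion is zero are spanned by the sums of the
following two types.
\begin{enumerate}
\item[(a)] In a graph with two Jacobiator vertices, expand either the first or
the second of them, and take the difference.
\item[(b)] In a graph with one vertex that issues four arrows, place
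$\schouten{\cP,\Jac(\cP)}$ in that vertex and expand the outer bracket only.
\end{enumerate}
\end{theor}

\section{Solution of the problem}\label{SecProof}

\subsection{The master equation with ghosts}
Take variables $p^{i_1\dots i_m}_{j_1\dots j_n}$, skew-symmetric in the upper and
symmetric in the lower indices, for all \emph{types} $(m,n)$ such that
\[
m\geqslant2,\ n\geqslant 0\qquad\text{or}\qquad m=1,\ n\geqslant2.
\]
Give such a variable the \emph{ghost number} $2-m$, and let $\cG$ be the free
graded-commutative algebra which these variables generate. The generators with
$m=1$ are called \emph{ghosts}. Let $x^i$ be even coordinates and let $\xi_i$ be
odd ones, of ghost number~$1$. The generating series
\[
\Pi=\sum_{m,n}\frac1{m!\,n!}\,x^{j_1}\cdots x^{j_n}\,\xi_{i_1}\cdots\xi_{i_m}\,
p^{i_1\dots i_m}_{j_1\dots j_n}
\]
is even. Define an odd derivation $\delta$ by $\delta x^i=\delta\xi_i=0$ and
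\begin{equation}\label{EqDelta}
\delta\Pi=\frac{\dd\Pi}{\dd\xi_i}\,\frac{\dd\Pi}{\dd x^i},
\end{equation}
where all derivatives act from the left. The types $(m,n)$ and $(m',n')$
contribute to the type $(m+m'-1,n+n'-1)$. Hence only admitted types occur on the
right-hand side, and $\delta$ is well defined on~$\cG$. It raises the ghost
number by one. The Jacobi identity for the Schouten bracket gives $\delta^2=0$.

Assign to a generator of type $(m,n)$ the degree $m-1$ and the weight $m+n-2$.
These gradings extend those of $\cA\subset\cG$ and are preserved by~$\delta$.
Each part $\cG_{N,\nu}$ is finite-dimensional. A monomial of ghost number~$j$
in~$\cG_{N,\nu}$ has $N+j$ factors, and so it has
\begin{equation}\label{EqIndices}
2N+j\ \text{ upper indices}\qquad\text{and}\qquad \nu+j\ \text{ lower indices}.
\end{equation}

Let $\fm$ be the ideal generated by the ghosts. The differential of a ghost is
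quadratic in the ghosts, so $\cK=\cG/\fm$ is a complex. It lies in ghost numbers
$j\leqslant0$, and $\cK^0=\cA$. In $\cK$, the element $\delta p^{ijk}_J$ is a
nonzero multiple of $\dd_J\Jac(\cP)^{ijk}(0)$. Therefore
\[
\delta\cK^{-1}=\cI,\qquad H^0(\cK)=\cA/\cI.
\]

\subsection{Directed graphs}\label{SecDirected}
For finite sets $O$ and $I$, let $\cG(O,I)$ be the complex of
$\GL_d$-equivariant tensors with components in~$\cG$, whose free upper and lower
indices are labelled by $O$ and~$I$, respectively. We use the two fundamental
theorems of invariant theory~\cite{Weyl}: for $V=\R^d$, the invariants in
$V^{\otimes r}\otimes V^{*\otimes r}$ are spanned by the $r!$ complete
contractions, and these are linearly independent if $d\geqslant r$.

A contraction is drawn as a directed graph. A generator of type $(m,n)$ is a
vertex with $m$ outgoing and $n$ incoming arrows. The free indices are the
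\emph{out-legs}, labelled by~$O$, and the \emph{in-legs}, labelled by~$I$. A
Kronecker symbol is a strand from an in-leg to an out-leg. Let $\sD(O,I)$ be the
span of such graphs modulo the relabellings, with the signs dictated by the
symmetries and parities of the generators. Formula~\eqref{EqDelta} defines on it
a differential, which splits a vertex in two and does not depend on~$d$.
By~\eqref{EqIndices} and the fundamental theorems,
\begin{equation}\label{EqStable}
\sD(O,I)^j_{N,\nu}\to\cG(O,I)^j_{N,\nu}\ \text{ is onto, and is bijective if }\
d\geqslant 2N+j+|I|.
\end{equation}
The key step is the following vanishing statement.

\begin{proposition}\label{PropKey}
If $\nu>0$ and $j\leqslant0$, then $H^j\bigl(\sD(O,I)\bigr)_{N,\nu}=0$.
\end{proposition}

We prove it in section~\ref{SecOrient}, after recalling its undirected
counterpart.

\subsection{Undirected graphs and the moduli of curves}
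Call an undirected graph with labelled legs \emph{stable} if it is connected and
all its vertices have valence at least three, legs included. Loops and multiple
edges are allowed. Let $\sU(I)$ be the span of the stable graphs with legs
labelled by~$I$ and with ordered edges, where an odd permutation of the edges
reverses the sign. A graph with $v$ vertices and $e$ edges is placed in degree
$2v-e$. The differential is the sum of all splittings of a vertex into two
vertices of valence at least three; the new edge comes first in the order. It
preserves the loop order $g=e-v+1$.

\begin{lemma}\label{LemHarer}
$H^j\bigl(\sU(I)\bigr)=0$ for $j\leqslant0$.
\end{lemma}

\begin{proof}
Put $k=|I|$. If $2v-e\leqslant0$, then $g\geqslant v+1$, so we may fix
$g\geqslant2$. Let $\Delta_{g,k}$ be the moduli space of stable tropical curves
of genus~$g$ and volume one with $k$ marked points. Let $\Delta^{w}_{g,k}$ be the
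locus of curves which have a vertex of positive weight. The cellular chains of
the pair $(\Delta_{g,k},\Delta^w_{g,k})$ are spanned by the stable graphs with
ordered edges. A graph with $e$ edges has dimension $e-1$, and the boundary map
contracts the edges which are not loops~\cite{CGP1,CGP2}. The part of loop
order~$g$ in $\sU(I)$ is the dual complex.

By~\cite{CGP1,CGP2}, the space $\Delta^w_{g,k}$ is contractible and
\[
\widetilde H_{e-1}(\Delta_{g,k};\mathbb{Q})\cong
\Gr^W_{6g-6+2k}H^{6g-6+2k-e}(\cM_{g,k};\mathbb{Q}).
\]
By~\cite{Harer}, the group $H^i(\cM_{g,k};\mathbb{Q})$ is zero for $i>4g-4+k$ if
$k>0$, and for $i>4g-5$ if $k=0$. So a nonzero class requires
$e\geqslant 2g-2+\max(k,1)$. Since $2g-2=2e-2v$, this reads
$2v-e\geqslant\max(k,1)$.
\end{proof}

\subsection{Forgetting the orientation}\label{SecOrient}

\begin{proof}[Proof of Proposition~\ref{PropKey}]
The differential acts on each connected component of a graph separately. The
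components of weight zero are the strand and the vertex of type $(2,0)$ with two
out-legs. Both have ghost number zero. By the K\"unneth formula, which commutes
with coinvariants of finite groups, it is enough to treat the complex
$\sD^c(O,I)$ of connected graphs of a fixed positive weight.

\smallskip
\emph{Step 1: the core of a graph.} Call the vertices of type $(2,0)$
\emph{wedges}, and all the other vertices \emph{essential}. An essential vertex
has valence at least three. A wedge receives no arrows, so it joins an essential
vertex either to an essential vertex or to an out-leg. Erase every wedge, fusing
its two arrows, and forget the directions. What remains is a stable
graph~$\Gamma$ with legs labelled by $O\sqcup I$. We call it the \emph{core}.

Write $\Pi=\frac12\xi_i\xi_j\,p^{ij}+\Pi_+$. Then $\delta p^{ij}=0$ and
$\delta=\delta_0+\delta_1$, where
\[
\delta_0\Pi_+=Q\,\Pi_+,\quad Q=p^{ij}\xi_j\frac{\dd}{\dd x^i},\qquad\qquad
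\delta_1\Pi_+=\frac{\dd\Pi_+}{\dd\xi_i}\,\frac{\dd\Pi_+}{\dd x^i}.
\]
The part $\delta_0$ preserves the core. The part $\delta_1$ adds one essential
vertex.

\smallskip
\emph{Step 2: the graphs with a given core.} Let $\Gamma$ have $v\geqslant1$
vertices. For each vertex~$u$ take a copy $(x_u,\xi_u)$ of the coordinates, and
put $\dd_{u,i}=\dd/\dd x_u^i$ and $\theta_u^i=\dd/\dd\xi_{u,i}$. For a
polynomial~$B$ in these derivatives and in the~$p^{ij}$, set
\[
\langle B\rangle=B\prod\nolimits_u\Pi_+(x_u,\xi_u)\Big|_{x=\xi=0}.
\]
An edge of $\Gamma$ with ends $u,u'$ has three \emph{states}, namely the two
directions and a wedge:
\[
a=\theta_u^i\,\dd_{u',i},\qquad a'=\theta_{u'}^i\,\dd_{u,i},\qquad
s=p^{ij}\,\dd_{u,j}\,\dd_{u',i}.
\]
For a loop we regard the two ends, and hence the states $a$ and~$a'$, as
formally distinct. An out-leg at~$u$ has two states, $b=\theta_u^i$ and
$t=p^{ij}\dd_{u,j}$. An in-leg has the single state~$\dd_{u,i}$.

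Put $\widehat Q=\sum_uQ_u$. Every term of $\widehat Q$ contains a factor~$\xi$,
so $\langle\widehat QB\rangle=0$ and
\[
\delta_0\langle B\rangle=(-1)^{|B|}\langle B\widehat Q\rangle
=-\langle[\widehat Q,B]\rangle .
\]
Thus $\delta_0$ acts on~$B$ as the odd derivation which sends $\theta_u^i$ to
$p^{ij}\dd_{u,j}$. Explicitly,
\begin{equation}\label{EqStates}
\delta_0a=s,\qquad \delta_0a'=-s,\qquad \delta_0b=t.
\end{equation}
Place $a,a',b$ in degree $-1$ and all the other states in degree~$0$. Let
$L(\Gamma)$ be the tensor product of these small complexes over all edges and
legs, with the degrees raised by~$2v$. The degree in $L(\Gamma)$ is then the
ghost number.

For a set $S$ of vertices, let $L_S\subset L(\Gamma)$ be spanned by the choices
of states in which no vertex of~$S$ issues an arrow. By~\eqref{EqStates}, it is a
subcomplex. A choice of states is a graph in $\sD^c(O,I)$ exactly when every
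vertex issues an arrow. The other choices evaluate to zero, because $\Pi$ has no
terms with $m=0$. Hence
\begin{equation}\label{EqGraded}
\bigl(\sD^c(O,I),\delta_0\bigr)=
\bigoplus_\Gamma\overline{L}(\Gamma)_{\Aut\Gamma},\qquad
\overline L(\Gamma)=L(\Gamma)\Big/\sum_uL_{\{u\}}.
\end{equation}
The automorphisms fix the legs and permute the tensor factors with the Koszul
signs. The reversal of an edge exchanges $a$ with~$a'$ and sends $s$ to~$-s$.

\smallskip
\emph{Step 3: the cohomology for a given core.} By~\eqref{EqStates}, the complex
of an out-leg is acyclic, and the cohomology of the complex of an edge is spanned
by $a+a'$. So $L(\Gamma)$ is acyclic if $O\neq\varnothing$. If $O=\varnothing$,
its cohomology is spanned by
\[
B_\Gamma=\prod_{\text{edges}}(a+a')\prod_{\text{in-legs}}\dd_{u,i}.
\]
To pass to $\overline L(\Gamma)$, consider the sequence of complexes
\begin{equation}\label{EqMV}
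0\to\bigoplus_{|S|=v}L_S\to\dots\to\bigoplus_{|S|=2}L_S\to\bigoplus_{|S|=1}L_S
\to L(\Gamma)\to\overline L(\Gamma)\to0,
\end{equation}
whose maps, apart from the last projection, are the alternating sums of
inclusions. It is exact. Indeed, as a sequence of vector spaces it splits over
the choices of states. A choice whose set $S_0$ of sinks is nonempty contributes
the augmented chain complex of the simplex on~$S_0$. A choice without sinks
contributes an isomorphism between the last two terms.

Suppose that $0<|S|<v$. Since $\Gamma$ is connected, some edge has exactly one
end in~$S$. In $L_S$ this edge keeps the state~$s$ and just one of $a,a'$. Its
tensor factor is therefore acyclic, and so is~$L_S$. If $|S|=v$, then $L_S$ is
one-dimensional and lies in degree~$2v$. It follows from~\eqref{EqMV} that the
cone of $L(\Gamma)\to\overline L(\Gamma)$ has cohomology only in the degree
$2v-v=v$, which is positive.

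\smallskip
\emph{Step 4: comparison.} Put $\sU=\sU(I)$ if $O=\varnothing$, and $\sU=0$
otherwise. Define $\Or\colon\sU\to\sD^c(O,I)$ by
$\Or(\Gamma)=\langle B_\Gamma\rangle$. The operators $a+a'$ are odd and $\Pi_+$
is even, so $\Or$ respects the sign rule and the degrees.

This map commutes with the differentials. We have $\delta_0\Or(\Gamma)=0$
by~\eqref{EqStates}. The derivation $\delta_1$ replaces one factor $\Pi_+$ by two
factors joined by the operator $\frac12(a+a')$, and the Leibniz rule distributes
the half-edges of that vertex between them. Each splitting arises twice, which
cancels the~$\frac12$. A splitting with a vertex of valence below three gives
zero, because $\Pi_+$ starts with cubic terms. The sign from moving $\delta_1$
past $B_\Gamma$ is undone by moving the new edge to the first place.

Filter both complexes by the number of essential vertices. In each weight this
filtration is finite. The associated graded differential is zero on~$\sU$ and is
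$\delta_0$ on $\sD^c(O,I)$. By~\eqref{EqGraded} and Step~3, the cone of the
associated graded map has no cohomology in degrees $j\leqslant0$. The same is
then true for the cone of~$\Or$. Hence $H^j(\sU)\to H^j(\sD^c(O,I))$ is bijective
for $j\leqslant0$, and Lemma~\ref{LemHarer} completes the proof.
\end{proof}

\subsection{Back to differential polynomials}

\begin{lemma}\label{LemFinite}
If $\nu>0$ and $d>2N+\nu$, then $H^j(\cG)_{N,\nu}=0$ for all $j\leqslant0$.
\end{lemma}

\begin{proof}
By~\eqref{EqIndices}, this group is a subquotient of a sum of tensor
representations of $\GL_d$ with $2N+j$ upper and $\nu+j$ lower indices. By
complete reducibility, it is zero provided that $H^j(\cG(O,I))_{N,\nu}=0$ for
$|O|=2N+j$ and $|I|=\nu+j$. Lift a cocycle in $\cG(O,I)^j_{N,\nu}$ to a sum of
graphs. We have
\[
2N+(j+1)+|I|=2N+\nu+1+2j\leqslant d,
\]
so by~\eqref{EqStable} this sum is itself a cocycle. It is a coboundary by
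Proposition~\ref{PropKey}.
\end{proof}

Let $X$ be a vector field with homogeneous polynomial coefficients of degree
$n\geqslant2$. It acts on $\cA$ by
$(X\cdot F)(\cP)=\frac{\mathrm d}{\mathrm d\tau}F(\cP+\tau L_X\cP)|_{\tau=0}$.
This action preserves the degree and lowers the weight by $n-1$. Let $X_\alpha$
be the monomial vector fields of this kind and let $c^\alpha$ be the
corresponding ghosts. The bi-vector part of~\eqref{EqDelta} says that, with
suitably normalized~$c^\alpha$,
\begin{equation}\label{EqAction}
\delta F=\sum\nolimits_\alpha c^\alpha\,(X_\alpha\cdot F)
\qquad\text{in $\cG$, for } F\in\cA.
\end{equation}

\begin{lemma}\label{LemDescent}
Let $d>2N+\nu$.
\begin{enumerate}
\item $H^j(\cK)_{N,\nu}=0$ for all $j<0$.
\item If $\nu>0$, $F\in\cA_{N,\nu}$, and $X_\alpha\cdot F\in\cI$ for
all~$\alpha$, then $F\in\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$\nu$. In weight zero the only generators are the $p^{ij}$,
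and there is nothing to prove. Let $\nu>0$. All the complexes below are taken in
degree~$N$ and weight~$\nu$.

The quotient $\fm^r/\fm^{r+1}$ is the tensor product of~$\cK$ with the span of
the monomials of length~$r$ in the ghosts, and the differential acts on~$\cK$
only. The ghosts have degree zero and positive weight. So for $r\geqslant1$ the
inductive hypothesis shows that this quotient has no cohomology in ghost numbers
below~$r$. The filtration by the powers of~$\fm$ is finite, whence
\[
H^j(\fm)=0\ \text{ for } j\leqslant0,\qquad
H^j(\fm^2)=0\ \text{ for } j\leqslant1.
\]
Now apply Lemma~\ref{LemFinite} to the exact sequence
$H^j(\cG)\to H^j(\cK)\to H^{j+1}(\fm)$. For $j<0$ we obtain claim~(1). For $j=0$
we find that both maps in
\[
\cA/\cI=H^0(\cK)\to H^1(\fm)\to H^1(\fm/\fm^2)
=\bigoplus\nolimits_\alpha c^\alpha\cdot(\cA/\cI)
\]
are injective. By~\eqref{EqAction}, their composite sends $F$ to
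$\sum c^\alpha(X_\alpha\cdot F)$. This is claim~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Again we use induction on~$\nu$. If $\nu=0$, then $F$ is a polynomial in the
$p^{ij}$ which vanishes on the skew-symmetric matrices of maximal rank, so $F=0$.

Let $\nu>0$. Cut off $X_\alpha$ outside a neighbourhood of the origin. The flow
$\varphi_\tau$ of the resulting field fixes the origin and preserves the set of
Darboux bi-vectors. Differentiating the equality $F(\varphi_\tau^*\cP)=0$, we see
that $X_\alpha\cdot F$ vanishes on this set. Its weight is smaller than~$\nu$, so
it lies in~$\cI$. By Lemma~\ref{LemDescent}(2), $F\in\cI$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorMain}]
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Assume~(ii)
and take $d=4N+2$. The parts of $\Sigma(\cP)$ with different differential orders
in the arguments vanish separately. So we may fix the number of arrows which fall
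on each sink. Then $\Sigma$ amounts to an element of $\sD(O,\varnothing)$ which
is symmetric in the out-legs that belong to the same sink. Let $T$ be the
corresponding equivariant tensor.

The components of $T$ lie in $\cA_{N,\nu}$ with $\nu=2N-|O|$, and they vanish on
the Darboux bi-vectors. Since $2N+\nu\leqslant4N<d$, Theorem~\ref{ThMain} puts
them in $\cI=\delta\cK^{-1}$. By complete reducibility, $T=\delta T'$ in~$\cK$
for an equivariant tensor~$T'$ with components in $\cK^{-1}$. After averaging,
$T'$ has the same symmetry as~$T$. A monomial in $\cK^{-1}$ has one factor with
three upper indices, and all its other factors have two. Thus $T'$ is encoded by
a sum of Leibniz graphs, and $\delta T'$ is a multiple of its expansion. Since
$d\geqslant2N$, the equality $T=\delta T'$ holds for the graphs themselves
by~\eqref{EqStable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSyz}]
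Take $d$ large. A sum of Leibniz graphs with zero expansion defines equivariant
tensors whose components are cocycles in~$\cK^{-1}$. By
Lemma~\ref{LemDescent}(1) and the argument just given, this sum is the
differential of a sum of graphs of ghost number~$-2$ without ghosts. Besides the
bi-vector vertices, such a graph has either two vertices which issue three arrows
or one vertex which issues four. By~\eqref{EqDelta}, its differential is a
multiple of a sum of type~(a) or~(b), respectively. Conversely, these sums have
zero expansion because $\delta^2=0$.
\end{proof}

\section*{Discussion}

\subsection*{A transfer principle}
A factorization through Leibniz graphs is an equality between sums of graphs. It
remains true wherever graphs can be evaluated. Hence, by
Corollary~\ref{CorMain}, an identity which has been checked for ordinary
symplectic structures also holds for even Poisson brackets on finite-dimensional
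superspaces, and for formal Poisson structures over any commutative
$\R$-algebra. In these settings one cannot argue by the density of the points of
constant rank.

\subsection*{Fixed dimension}
Theorem~\ref{ThMain} covers every identity which holds in all dimensions. In a
given dimension~$d$, however, it says nothing about the range
$2N+\nu\geqslant d$, where the linear independence of graphs that we used is no
longer guaranteed.

\begin{open}
For which $d$ does the Jacobi ideal contain every differential polynomial that
vanishes on all Poisson structures on~$\R^d$? When it does not, what is the least
value of $2N+\nu$ at which a new identity appears?
\end{open}

\appendix
\section{Polynomial structures are enough}\label{AppPoly}

\begin{proposition}
Let $d$ be even. If $F\in\cA$ vanishes on all Poisson bi-vectors with polynomial
coefficients, then it vanishes on all symplectic Poisson bi-vectors. Hence a sum
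of Kontsevich graphs with $N$ internal vertices which has no factorization is
nonzero at some polynomial Poisson structure on~$\R^{4N+2}$.
\end{proposition}

\begin{proof}
Let $\cP$ be symplectic and let $\rho$ be the Pfaffian of the matrix
$(\cP^{ij})$. A change of coordinates multiplies $\rho$ by its Jacobian
determinant. After an arbitrarily small change we have $\mathrm d\rho(0)\neq0$,
so by continuity we may assume this. Then $q^1=\log(\rho/\rho(0))$ is the first
member of a system of Darboux coordinates $q^1,\dots,q^d$ centred at the origin.
In the coordinates $y^1=e^{q^1}-1$ and $y^i=q^i$ for $i>1$,
\[
\cP=(1+y^1)\,\dd_1\wedge\dd_2+\dd_3\wedge\dd_4+\dots+\dd_{d-1}\wedge\dd_d .
\]
The new Pfaffian is $1+y^1=\rho/\rho(0)$. So the map $x\mapsto y$ has constant
Jacobian determinant.

Such a map agrees to any prescribed order with a polynomial automorphism
(cf.~\cite{Anick}). Indeed, after a linear change it is tangent to the identity,
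and its lowest nonlinear term is a homogeneous divergence-free vector field of
some degree~$n$. These fields form an irreducible $\GL_d$-module. They are
therefore spanned by the fields $\lambda(x)^nw$, where $\lambda$ is a linear form
and $w$ is a vector with $\lambda(w)=0$. Composing with the automorphisms
$x\mapsto x+\lambda(x)^nw$ removes this term, and one proceeds to the next order.

Thus every finite jet of $\cP$ is the jet of a polynomial Poisson structure, and
$F(\cP)=0$. The last claim now follows from Corollary~\ref{CorMain}, since the
operators encoded by graphs commute with translations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Andersson, S.~Merkulov,
From deformation theory of wheeled props to classification of Kontsevich
formality maps, \textit{Int. Math. Res. Not.} (2022).

\bibitem{Anick} D.~J.~Anick,
Limits of tame automorphisms of $k[x_1,\dots,x_N]$,
\textit{J.~Algebra} \textbf{82} (1983), 459--468.

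\bibitem{BBK} A.~Bouisaghouane, R.~Buring, A.~V.~Kiselev,
The Kontsevich tetrahedral flow revisited,
\textit{J.~Geom. Phys.} \textbf{119} (2017), 272--285.

\bibitem{BKOrient} R.~Buring, A.~V.~Kiselev,
The orientation morphism: from graph cocycles to deformations of Poisson
structures, \textit{J.~Phys.: Conf. Ser.} \textbf{1194} (2019), 012017.

\bibitem{BKStar} R.~Buring, A.~V.~Kiselev,
The expansion $\star$ mod $\bar o(\hbar^4)$ and computer-assisted proof schemes
in the Kontsevich deformation quantization,
\textit{Exp. Math.} \textbf{31} (2022), 701--754.

\bibitem{CGP1} M.~Chan, S.~Galatius, S.~Payne,
Tropical curves, graph complexes, and top weight cohomology of $\cM_g$,
\textit{J.~Amer. Math. Soc.} \textbf{34} (2021), 565--594.

\bibitem{CGP2} M.~Chan, S.~Galatius, S.~Payne,
Topology of moduli spaces of tropical curves with marked points, in:
\textit{Facets of Algebraic Geometry}, Vol.~I, Cambridge Univ. Press, 2022,
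77--131.

\bibitem{Harer} J.~L.~Harer,
The virtual cohomological dimension of the mapping class group of an orientable
surface, \textit{Invent. Math.} \textbf{84} (1986), 157--176.

\bibitem{Khoroshkin} A.~Khoroshkin,
The properad of quadratic Poisson structures is Koszul,
preprint arXiv:2601.13921 (2026).

\bibitem{KAscona} M.~Kontsevich,
Formality conjecture, in: \textit{Deformation Theory and Symplectic Geometry}
(Ascona, 1996), Kluwer, 1997, 139--156.

\bibitem{KFormality} M.~Kontsevich,
Deformation quantization of Poisson manifolds,
\textit{Lett. Math. Phys.} \textbf{66} (2003), 157--216.

\bibitem{Markl} M.~Markl,
Natural differential operators and graph complexes,
\textit{Differential Geom. Appl.} \textbf{27} (2009), 257--278.

\bibitem{Merkulov} S.~A.~Merkulov,
Graph complexes with loops and wheels, in: \textit{Algebra, Arithmetic, and
Geometry}, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 311--354.

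\bibitem{Vogel} P.~Vogel,
Algebraic structures on modules of diagrams,
\textit{J.~Pure Appl. Algebra} \textbf{215} (2011), 1292--1339.

\bibitem{Weyl} H.~Weyl,
\textit{The Classical Groups}, Princeton Univ. Press, 1939.

\bibitem{Willwacher} T.~Willwacher,
M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra,
\textit{Invent. Math.} \textbf{200} (2015), 671--760.

\end{thebibliography}
\end{document}
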